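\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\h{{\mathfrak h}}
\def\htop{{\mathfrak h}_{\rm top}}
\def\Mat{{\rm Mat}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\id{{\rm id}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{verif}{\noindent{\it Proof.}}
{\hfill\rule{0.5em}{0.5em}\smallskip}

\begin{document}

\title{\bf An additive entropy for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An entropy $\h$ is constructed which satisfies
$\h_{\phi\otimes\psi}(\alpha\otimes\beta)=\h_\phi(\alpha)+\h_\psi(\beta)$
for all C$^*$- and W$^*$-dynamical systems. On injective algebras it lies
between the CNT-entropy and Voiculescu's approximation entropy, so it takes
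their common value whenever they agree. Its supremum over invariant states
is a topological entropy which is additive and does not increase in
quotients. The CNT-entropy itself is shown to be additive when one factor is
a lattice system whose entropy equals its mean entropy and the other is an
arbitrary injective system.
\end{abstract}

\section{Introduction}

The entropy of a product of two measure preserving transformations is the sum
of their entropies. The corresponding formula for automorphisms of operator
algebras is a long-standing problem of the non-commutative theory,
see~\cite[Sections 1 and 2]{S}. The entropy of Connes--St{\o}rmer~\cite{CS}
and Connes--Narnhofer--Thirring~\cite{CNT} is superadditive, and Narnhofer,
St{\o}rmer and Thirring~\cite{NST} found an automorphism of zero entropy whose
tensor square has entropy $\log2$. The approximation entropies of
Voiculescu~\cite{V} are subadditive. The formula therefore holds when the two
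kinds of entropy agree on both factors. Neshveyev and St{\o}rmer~\cite{NS}
proved it for the CNT-entropy when one factor is of type~I and the other is
injective. As far as we know, no entropy with the Connes--St{\o}rmer values on
Bernoulli shifts has been shown to be additive in general.

In this paper we construct such an entropy, denoted by $\h_\phi(\alpha)$. It is
additive on all tensor products and subadditive on all joinings
(Theorem~\ref{add}). On injective algebras it lies between the CNT-entropy and
Voiculescu's completely positive approximation entropy (Theorem~\ref{upper}),
so it has the usual value on abelian systems and on Bernoulli shifts. It is
homogeneous in powers of the automorphism, monotone, and unchanged by
extensions of finite index, and on a type~I algebra it is the entropy of the
center. It can also be computed in families where the CNT-entropy is erratic.
It equals $\frac12\log2$ for every nonperiodic binary shift, and half the
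classical entropy for a hyperbolic automorphism of any irrational rotation
algebra. The same estimates extend the tensor product theorem of~\cite{NS} for
the CNT-entropy from type~I systems to Bernoulli shifts and Gibbs states,
again with an arbitrary injective second factor (Theorem~\ref{lattice}).

The main idea is to add two non-commutative systems to the stationary
couplings of Sauvageot and Thouvenot~\cite{ST}, and to condition on each of
them in turn. It comes from quantum information theory. The CNT-entropy of a
finite-dimensional subalgebra is a von Neumann entropy minus an entanglement of
formation~\cite{BNU,KW}. Our definition is a dynamical version of what results
when the latter is replaced by the squashed entanglement of Christandl and
Winter~\cite{CW}, and Theorem~\ref{add} adapts their proof of additivity.
Information averaged over several receivers was considered in~\cite{BPH}.
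Alicki~\cite{A} related entanglement-assisted capacities to the Alicki--Fannes
entropy, whose value on the $n$-shift is $2\log n$.

We write $h_\phi(\alpha)$ for the CNT-entropy and $h'_\phi(\alpha)$ for the
ST-entropy. Then $h\le h'$, with equality for nuclear C$^*$-algebras and for
normal states on injective von Neumann algebras~\cite{ST,NS}. All
C$^*$-algebras are unital, subalgebras contain the unit, and ucp means unital
completely positive. The symbol $\otimes$ denotes the maximal tensor product.
A state is restricted to a tensor product of fewer or smaller factors by
composing it with the natural homomorphism.

\section{Main results}

We start with the entropy of a finite partition conditioned on a
non-commutative algebra. Let $S(\rho\|\sigma)$ be the relative entropy of two
positive functionals, so that for matrices it is
$\Tr\,\rho(\log\rho-\log\sigma)$. The following facts can be found
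in~\cite[Chapter 5]{OP}. Relative entropy does not increase under composition
with a ucp map, is jointly weak$^*$ lower semicontinuous, and is additive on
direct sums and on products of states. We have
$S(\rho\|t\sigma)=S(\rho\|\sigma)-\rho(1)\log t$, and $S(\rho\|\sigma)\le0$
if $\rho\le\sigma$. In a representation where $\rho$ and $\sigma$ are normal it
can be computed on the weak closure, and it is the limit of its values on an
increasing net of subalgebras with weakly dense union. If $\rho=\sum_i\rho_i$
is a finite sum, then
\begin{equation}\label{donald}
\sum_iS(\rho_i\|\sigma)=\sum_iS(\rho_i\|\rho)+S(\rho\|\sigma).
\end{equation}
If $E$ is a conditional expectation onto a subalgebra $N$ and
$\sigma\circ E=\sigma$, then
\begin{equation}\label{expect}
S(\rho\|\sigma)=S(\rho|_N\|\sigma|_N)+S(\rho\|\rho\circ E).
\end{equation}

Let $\lambda$ be a state on $B\otimes C$ with $C$ abelian, and let $P\subset C$
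be a finite-dimensional subalgebra with atoms $p_i$. Put
$\lambda_i=\lambda(\,\cdot\otimes p_i)$ and
$$
H(P|B)=-\sum_iS(\lambda_i\|\lambda|_B).
$$
For $B=\C$ this is the classical entropy $H(P)$. It is nonnegative, does not
increase when $B$ is enlarged, and is weak$^*$ upper semicontinuous in
$\lambda$. Inside entropies we write $AB$ for $A\otimes B$, and $PQ$ for
$P\vee Q$ if $P,Q\subset C$. By (\ref{donald}) we have the chain rule
\begin{equation}\label{chain}
H(PQ|B)=H(Q|B)+H(P|QB).
\end{equation}
Suppose that $\lambda$ is invariant under $\beta\otimes\gamma$, where $\beta$
and $\gamma$ are automorphisms of $B$ and $C$. For $J\subset\Z$ put
$P_J=\bigvee_{j\in J}\gamma^j(P)$. As in the classical case, (\ref{chain}) gives
$$
h(P|B):=\lim_n\frac1nH(P_{[0,n)}|B)=\inf_n\frac1nH(P_{[0,n)}|B)
=\inf_LH(P|P_{[-L,0)}B).
$$
For an invariant state on $A\otimes B\otimes C$ we put
$$
I(P;A|B)=h(P|B)-h(P|AB)\ge0,
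$$
and write $I(P;A)$ if $B=\C$. Thus $I(P;A|B)$ is the rate at which $A$ adds to
what $B$ tells about the process $P$.

In this notation the ST-entropy of $(A,\phi,\alpha)$ is the supremum of
$h(P|\C)-H(P|A)$ over all invariant states on algebras $A\otimes C$ which
extend $\phi$, and all $P$. Since $h(P|A)\le H(P|A)$, it is at most
$\sup I(P;A)$. On the other hand,
$nh(P|\C)-H(P_{[0,n)}|A)\le h'_\phi(\alpha^n)=nh'_\phi(\alpha)$. Hence
\begin{equation}\label{st}
h'_\phi(\alpha)=\sup I(P;A).
\end{equation}

A {\it double coupling} of a C$^*$-dynamical system $(A,\phi,\alpha)$ consists
of C$^*$-algebras $B_1$, $B_2$, $C$ with automorphisms $\beta_1$, $\beta_2$,
$\gamma$, where $C$ is abelian, and of an
$\alpha\otimes\beta_1\otimes\beta_2\otimes\gamma$-invariant state $\lambda$ on
$A\otimes B_1\otimes B_2\otimes C$ with $\lambda|_A=\phi$. We define
$$
\h_\phi(\alpha)=\frac12\sup\,\bigl(I(P;A|B_1)+I(P;A|B_2)\bigr),
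$$
where the supremum is over all double couplings and all finite-dimensional
$P\subset C$. This is a conjugacy invariant. Taking $B_1=B_2=\C$ we get
\begin{equation}\label{lower}
h_\phi(\alpha)\le h'_\phi(\alpha)\le\h_\phi(\alpha).
\end{equation}

\begin{proposition}\label{basic}
Let $(A,\phi,\alpha)$ be a C$^*$-dynamical system.

(i) The entropy $\h_\phi(\alpha)$ does not change if $A$ is replaced by
$\pi_\phi(A)''$.

(ii) For $n\ne0$ we have $\h_\phi(\alpha^n)=|n|\h_\phi(\alpha)$.

(iii) If $\{A_k\}$ is an increasing net of $\alpha$-invariant subalgebras whose
union is weakly dense in the GNS-representation, then
$\h_\phi(\alpha)\le\liminf_k\h_\phi(\alpha|_{A_k})$.

(iv) If $E\colon A\to A_0$ is a $\phi$-preserving conditional expectation
commuting with $\alpha$, then $\h_\phi(\alpha|_{A_0})\le\h_\phi(\alpha)$.
Equality holds if $E-c\,\id$ is completely positive for some $c>0$.
\end{proposition}

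\begin{verif}
Throughout, $B$ stands for either of $B_1$, $B_2$.

(i) Let $\lambda$ be a double coupling of $A$. Its GNS-vector is cyclic for the
algebra generated by $\pi_\lambda(A)$ and $\pi_\lambda(A)'$, so
$\pi_\lambda|_A$ is quasi-equivalent to $\pi_\phi$. It thus extends to a normal
representation of $M=\pi_\phi(A)''$, which gives a double coupling of $M$.
Conversely, a double coupling of $M$ represents $M$ normally by the same
argument, and so arises in this way. The images of $AB$ and $MB$ have the same
weak closure, so the conditional entropies agree.

(ii) Inverting all the automorphisms does not change $h(P|B)$, so let $n>0$.
Passing to $n$-th powers and replacing $P$ by $P_{[0,n)}$ multiplies
$I(P;A|B)$ by $n$. This proves ``$\ge$''.

Conversely, let $\lambda$ be a double coupling for $\alpha^n$. Let $\tilde C$
be the direct sum of $n$ copies of $C$, with the automorphism
$(c_0,\ldots,c_{n-1})\mapsto(\gamma(c_{n-1}),c_0,\ldots,c_{n-2})$, and define
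$\tilde B_1$, $\tilde B_2$ in the same way. Then
$$
\tilde\lambda(a\otimes b\otimes b'\otimes c)
=\frac1n\sum_{j=0}^{n-1}\lambda(\alpha^{-j}(a)\otimes b_j\otimes b'_j\otimes c_j)
$$
is a double coupling for $\alpha$. Put
$\tilde P=P\oplus\C\oplus\ldots\oplus\C$. Each of the $n$ components of
$\tilde P_{[0,nm)}$ is $P_{[0,m)}$. Since $\tilde B$ records the index $j$, we
get $H(\tilde P_{[0,nm)}|\tilde B)=H(P_{[0,m)}|B)$, and likewise with $A$
adjoined. Hence $I(\tilde P;A|\tilde B)=\frac1nI(P;A|B)$.

(iii) By the proof of (i), the union of the algebras $A_kB$ is weakly dense in
$\pi_\lambda(AB)''$. So $H(P_{[0,n)}|A_kB)$ decreases to $H(P_{[0,n)}|AB)$.
Interchanging the infima over $k$ and $n$ we get
$I(P;A_k|B)\to I(P;A|B)$.

(iv) A double coupling of $A_0$ extends to $A$ by composition with
$\tilde E=E\otimes\id$, and $I(P;A_0|B)\le I(P;A|B)$. This gives the
inequality.

For the equality we follow~\cite[Proposition 1]{NS}. Take any double coupling
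of $A$, and let $\lambda=\sum_i\lambda_i$ be the decomposition on $AB$ defined
by $P_{[0,n)}$. Since $c\lambda_i\le\lambda_i\circ\tilde E$, we have
$S(\lambda_i\|\lambda_i\circ\tilde E)\le-\lambda_i(1)\log c$. By
(\ref{donald}) and (\ref{expect}),
$$
-H(P_{[0,n)}|AB)\le\sum_iS(\lambda_i\|\lambda\circ\tilde E)
\le-H(P_{[0,n)}|A_0B)-\log c.
$$
Dividing by $n$ and letting $n\to\infty$ we get $I(P;A|B)\le I(P;A_0|B)$.
\end{verif}

\begin{theorem}\label{add}
Let $(A_1,\phi_1,\alpha_1)$ and $(A_2,\phi_2,\alpha_2)$ be C$^*$-dynamical
systems, and let $\omega$ be an $\alpha_1\otimes\alpha_2$-invariant state on
$A_1\otimes A_2$ with restrictions $\phi_1$ and $\phi_2$. Then
$$
\h_\omega(\alpha_1\otimes\alpha_2)\le\h_{\phi_1}(\alpha_1)+\h_{\phi_2}(\alpha_2),
$$
and equality holds for $\omega=\phi_1\otimes\phi_2$.
\end{theorem}

\begin{verif}
Let $\lambda$ be a double coupling of $(A_1\otimes A_2,\omega)$. We adjoin
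$A_1$ and $A_2$ to $B_1$ in one order, and to $B_2$ in the other:
\begin{align*}
I(P;A_1A_2|B_1)&=I(P;A_1|B_1)+I(P;A_2|A_1B_1),\\
I(P;A_1A_2|B_2)&=I(P;A_1|A_2B_2)+I(P;A_2|B_2).
\end{align*}
The state $\lambda$ is a double coupling of $A_1$ with the auxiliary algebras
$B_1$ and $A_2\otimes B_2$. So the first terms on the right add up to at most
$2\h_{\phi_1}(\alpha_1)$. It is also a double coupling of $A_2$ with the
auxiliary algebras $A_1\otimes B_1$ and $B_2$. So the second terms add up to at
most $2\h_{\phi_2}(\alpha_2)$. This proves the inequality.

Given double couplings $\lambda'$ of $A_1$ and $\lambda''$ of $A_2$, their
product is a double coupling of $(A_1\otimes A_2,\phi_1\otimes\phi_2)$. Since
relative entropy is additive on products,
$$
I(P'\otimes P'';A_1A_2|B'_kB''_k)=I(P';A_1|B'_k)+I(P'';A_2|B''_k),\qquad k=1,2.
$$
This gives the opposite inequality for the product state.
\end{verif}

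By Proposition~\ref{basic}(i) the theorem holds equally for the minimal tensor
product and for the tensor product of von Neumann algebras.
\medskip

It remains to show that the auxiliary algebras do not make the entropy too
large. This requires two lemmas. Let $D$ be a finite-dimensional
C$^*$-algebra, $\Tr$ the trace on $D$ which is $1$ on minimal projections, and
$k=\Tr(1)$. For a state $\lambda$ on $D\otimes B$ put
$$
S(D|B)=-S(\lambda\|\Tr\otimes\lambda|_B).
$$
For $B=\C$ this is the von Neumann entropy $S(D)=S(\lambda|_D)$. Monotonicity
and the inequality $\lambda\le k\,\Tr\otimes\lambda|_B$ give
$-\log k\le S(D|B)\le S(D)$. If $P$ is abelian, then $S(D|PB)$ is the average
of $S(D|B)$ over the states conditioned on the atoms of $P$.

The first lemma is known. Part (ii) is the weak monotonicity of Lieb and
Ruskai~\cite{LR}, and for von Neumann algebras it follows from a duality
formula, see e.g.~\cite{LvL}. We include a proof for completeness.

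\begin{lemma}\label{fin}
Let $\lambda$ be a state on $D\otimes B_1\otimes B_2\otimes P$, where $D$ and
$P$ are finite-dimensional and $P$ is abelian. Let $B$ be either of $B_1$,
$B_2$. Then

(i) $H(P|B)-H(P|DB)=S(D|B)-S(D|PB)$;

(ii) $S(D|B_1)+S(D|B_2)\ge0$;

(iii) $S(D|B)\ge H(Y|B)-H(Y)$ for every maximal abelian subalgebra
$Y\subset D$.
\end{lemma}

\begin{verif}
(i) Let $\lambda_i$ be the functionals on $DB$ defined by the atoms of $P$, and
consider $\sum_iS(\lambda_i\|\Tr\otimes\lambda|_B)$. By (\ref{donald}) it
equals $-H(P|DB)-S(D|B)$. By (\ref{expect}), applied to the expectation
$k^{-1}\Tr\otimes\id$, it equals $-H(P|B)-S(D|PB)$.

(ii) Embed $D$ in $\Mat_k(\C)$ and extend $\lambda$ by means of the trace
preserving conditional expectation. This does not change $S(D|B)$, so we may
assume $D=\Mat_k(\C)$. The GNS-space of $\lambda$ then has the form
$\C^k\otimes H$, with $B_1$ and $B_2$ acting on $H$. Let $\xi$ be the cyclic
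vector and $N$ the von Neumann algebra generated by $B_1$. Since $B_2$ acts in
$N'$, it suffices to show that $S(D|N)+S(D|N')=0$.

Let $\nu$ and $\nu'$ be the states defined by $\xi$ on $N$ and $N'$. Cutting
$H$ by the product of their supports, we may assume that both are faithful. Let
$\Delta=d\nu/d\nu'$ be the spatial derivative, so that
$d\nu'/d\nu=\Delta^{-1}$ by~\cite[Theorem 9]{C}. The commutant of $D\otimes N$
is $1\otimes N'$. Evaluating the defining quadratic forms on $k$-tuples of
$\nu'$-bounded vectors shows that $d(\Tr\otimes\nu)/d\nu'=1\otimes\Delta$. The
spatial formula for relative entropy~\cite[Chapter 5]{OP} now gives
$$
S(D|N)=((1\otimes\log\Delta)\xi,\xi).
$$
Exchanging $N$ and $N'$ replaces $\Delta$ by $\Delta^{-1}$. Both quantities are
finite, so their sum is zero.

(iii) We work on $DB$. Let $q_y$ be the atoms of $Y$, and put
$t_y=\lambda(q_y)$ and $E(x)=\sum_yq_yxq_y$. Then $E$ is a conditional
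expectation onto $YB$, and by (\ref{expect})
$$
-S(D|B)=S(\lambda\|\lambda\circ E)-H(Y|B).
$$
Put $\sigma=\sum_{t_y>0}t_y^{-1}\lambda(q_y\cdot q_y)$. By the Cauchy--Schwarz
inequality $\lambda\le\sigma$, and clearly $\sigma\circ E=\sigma$. Using
(\ref{expect}) again we get
$0\ge S(\lambda\|\sigma)=S(\lambda\|\lambda\circ E)-H(Y)$.
\end{verif}

Put $\|a\|_\phi=\phi(a^*a)^{1/2}$. For finite sets $\Omega\subset A$ and
$F\subset\Z$ and for $\delta>0$, an {\it $(\Omega,F,\delta)$-approximation} is
a pair of ucp maps $\Phi\colon A\to D$ and $\Psi\colon D\to A$, with $D$
finite-dimensional, such that
$$
\|\Psi\Phi(a)-a\|_\phi<\delta\quad\hbox{for }a\in\bigcup_{j\in F}\alpha^j(\Omega).
$$

\begin{lemma}\label{local}
Let $\lambda$ be an invariant state on $A\otimes B\otimes C$ extending $\phi$,
let $P\subset C$ be finite-dimensional, and let $\eps>0$. There are $L\in\N$, a
finite set $\Omega\subset A$ and $\delta>0$ with the following property. For
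every finite $F\subset\Z$, every finite interval $J\supset F+[-L,0]$ and every
$(\Omega,F,\delta)$-approximation $(\Phi,\Psi)$, the state
$\lambda\circ(\Psi\otimes\id)$ satisfies
$$
H(P_J|B)-H(P_J|DB)\ge|F|\,\bigl(I(P;A|B)-\eps\bigr).
$$
\end{lemma}

\begin{verif}
Put $t=h(P|AB)+\eps$, and choose $L$ with $H(P|P_{[-L,0)}AB)<t$. By upper
semicontinuity this inequality holds for all states in a weak$^*$
neighborhood of $\lambda$. If $\Theta\colon A\to A$ is ucp, then
$$
|\lambda(\Theta(a)\otimes x)-\lambda(a\otimes x)|\le\|\Theta(a)-a\|_\phi\|x\|,
\qquad a\in A,\ x\in B\otimes C.
$$
So there are $\Omega$ and $\delta$ such that $\lambda\circ(\Theta\otimes\id)$
lies in that neighborhood whenever $\|\Theta(a)-a\|_\phi<\delta$ for all
$a\in\Omega$.

For $j\in F$ this applies to $\Theta=\alpha^{-j}\Psi\Phi\alpha^j$. By
invariance of $\lambda$, the state $\lambda\circ(\Psi\Phi\otimes\id)$ satisfies
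$H(\gamma^j(P)|P_{[j-L,j)}AB)<t$. By monotonicity under $\Phi\otimes\id$, the
state $\lambda\circ(\Psi\otimes\id)$ satisfies
\begin{equation}\label{one}
H(\gamma^j(P)|P_{[j-L,j)}DB)<t,\qquad j\in F.
\end{equation}
Put $J_j=\{i\in J\,|\,i<j\}$. By the chain rule,
$$
H(P_J|B)-H(P_J|DB)=\sum_{j\in J}
\bigl(H(\gamma^j(P)|P_{J_j}B)-H(\gamma^j(P)|P_{J_j}DB)\bigr).
$$
All the summands are nonnegative. For $j\in F$ the first term is at least
$h(P|B)$, and the second is less than $t$ by (\ref{one}).
\end{verif}

Let $r_\phi(\Omega,F,\delta)$ be the infimum of the von Neumann entropies
$S(\phi\circ\Psi)$ over all $(\Omega,F,\delta)$-approximations, or $\infty$ if
there are none. Put
$$
a_\phi(\alpha)=\sup_{\Omega,\delta}\,\inf_{F\ne\emptyset}\,
\frac{r_\phi(\Omega,F,\delta)}{|F|}.
$$
This is a variant of Voiculescu's definition~\cite{V}. Since
$S(\phi\circ\Psi)\le\log{\rm rank}\,D$, it is at most his entropy
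$hcpa_\phi(\alpha)$ for an injective von Neumann algebra, and at most his
topological entropy $ht(\alpha)$ for a nuclear C$^*$-algebra.

\begin{theorem}\label{upper}
For every C$^*$-dynamical system,
$h_\phi(\alpha)\le\h_\phi(\alpha)\le a_\phi(\alpha)$. In particular,
$\h_\phi(\alpha)\le hcpa_\phi(\alpha)$ for injective W$^*$-dynamical systems,
and $\h_\phi(\alpha)\le ht(\alpha)$ if $A$ is nuclear.
\end{theorem}

\begin{verif}
The first inequality is (\ref{lower}). Fix a double coupling $\lambda$, an
algebra $P$ and $\eps>0$. Choose $L$, $\Omega$ and $\delta$ so that
Lemma~\ref{local} holds for both $B_1$ and $B_2$. Take any $F$, a sufficiently
large interval $J$, and an $(\Omega,F,\delta)$-approximation $(\Phi,\Psi)$. By
Lemmas~\ref{local} and~\ref{fin}(i), the state $\lambda\circ(\Psi\otimes\id)$
satisfies
$$
|F|\bigl(I(P;A|B_1)+I(P;A|B_2)-2\eps\bigr)
\le\sum_{k=1}^2\bigl(S(D|B_k)-S(D|P_JB_k)\bigr).
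$$
Here $S(D|B_k)\le S(\phi\circ\Psi)$. Applying Lemma~\ref{fin}(ii) to the states
conditioned on the atoms of $P_J$, we get
$S(D|P_JB_1)+S(D|P_JB_2)\ge0$. So the right side is at most
$2S(\phi\circ\Psi)$. Taking the infimum over the approximations and over $F$
we obtain
$$
I(P;A|B_1)+I(P;A|B_2)-2\eps\le2a_\phi(\alpha),
$$
which proves the theorem.
\end{verif}

By a {\it filtration} of $(A,\alpha)$ we mean an increasing family of
finite-dimensional subalgebras $A_J$, indexed by the finite intervals
$J\subset\Z$, with dense union and with $\alpha(A_J)=A_{J+1}$. The
corresponding mean entropy is
$$
s(\phi)=\liminf_m\frac1mS(\phi|_{A_{[0,m)}}).
$$
A finite set $\Omega$ is at distance less than $\delta/2$ from some
$A_{[-L,L]}$. The inclusion of $A_{[0,m)}$ and any conditional expectation onto
it then form an $(\Omega,[L,m-L),\delta)$-approximation. Hence
\begin{equation}\label{mean}
\h_\phi(\alpha)\le a_\phi(\alpha)\le s(\phi).
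\end{equation}
So $\h_\phi(\alpha)=h_\phi(\alpha)$ whenever $h_\phi(\alpha)=s(\phi)$. This is
the case for the Connes--St{\o}rmer Bernoulli shifts~\cite{CS}, for product
states~\cite{CNT}, and for the Gibbs state of a finite range interaction on a
spin chain~\cite{M}. The next result shows that the two entropies also agree
in the setting of~\cite{NS}.

\begin{corollary}\label{typeI}
Let $(M,\phi,\alpha)$ be a W$^*$-dynamical system, where $M$ is of type~I with
center $Z$. Then $\h_\phi(\alpha)$ is the Kolmogorov--Sinai entropy of
$\alpha|_Z$.
\end{corollary}

\begin{verif}
The inequality ``$\ge$'' follows from (\ref{lower})
and~\cite[Theorem 5]{NS}. If $M$ is abelian, approximate $\Omega$ in norm by a
finite-dimensional subalgebra $D_0$ and take
$D=\bigvee_{j=0}^{n-1}\alpha^j(D_0)$. This gives
$a_\phi(\alpha)\le h_\phi(\alpha)$, so Theorem~\ref{upper} applies.

In general, the functionals in the definition of $\h$ are unchanged when $M$ is
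compressed by the support of $\phi$. So we may assume that $\phi$ is faithful.
As in~\cite{NS}, write $\phi=\int^\oplus\Tr(Q_x\,\cdot)\,d\mu(x)$ over the
center. For $0<c<1$ let $e_c$ be the spectral projection of $Q=(Q_x)$ for the
interval $[c,1]$. It is $\alpha$-invariant, and its fibers have rank at most
$1/c$. Put
$$
M_c=e_cMe_c+Z(1-e_c),\qquad Z_c=Ze_c+Z(1-e_c).
$$
The $\phi$-preserving conditional expectation $E\colon M_c\to Z_c$ commutes
with $\alpha$. On a fiber $\Mat_k(\C)$ of $e_cMe_c$ it is given by a state which
dominates $c\,\Tr$. The map $x\mapsto\Tr(x)1-x/k$ is completely positive and
$k\le1/c$, so $E-c^2\id$ is completely positive.

By Proposition~\ref{basic}(iv) and the abelian case, $\h_\phi(\alpha|_{M_c})$
is the Kolmogorov--Sinai entropy on $Z_c$. This equals the entropy on $Z$,
since $Z_c$ is generated by $Z$ and one invariant projection. As $c\to0$ the
algebras $M_c$ increase and their union is weakly dense, so
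Proposition~\ref{basic}(iii) completes the proof.
\end{verif}

For an automorphism $\alpha$ of a C$^*$-algebra $A$, let $\htop(\alpha)$ be the
supremum of $\h_\phi(\alpha)$ over all invariant states $\phi$.

\begin{corollary}\label{top}
(i) We have $\htop(\alpha\otimes\beta)=\htop(\alpha)+\htop(\beta)$ for both the
minimal and the maximal tensor product, and
$\htop(\alpha^n)=|n|\htop(\alpha)$ for $n\ne0$.

(ii) The entropy $\htop$ does not increase on passing to the quotient by an
invariant ideal, or to an invariant nuclear subalgebra.

(iii) If $A$ is nuclear, then $\htop(\alpha)\le ht(\alpha)$. If $A$ is abelian,
then $\htop(\alpha)$ is the classical topological entropy.
\end{corollary}

\begin{verif}
(i) The first formula follows from the two assertions of Theorem~\ref{add}.
For the second, the construction in the proof of Proposition~\ref{basic}(ii)
applies to any $\alpha^n$-invariant state $\phi$, and gives a double coupling
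of the $\alpha$-invariant state $\frac1n\sum_j\phi\circ\alpha^{-j}$.

(ii) An invariant state of a quotient defines an invariant state of $A$ with
the same GNS-system. Let $A_0\subset A$ be invariant and nuclear, take a double
coupling of $A_0$, and put $G=B_1\otimes B_2\otimes C$. Then
$A_0\otimes G=A_0\otimes_{\min}G\subset A\otimes_{\min}G$. Extending the state
and averaging over $\Z$ gives a double coupling of $A$, and
$I(P;A_0|B_k)\le I(P;A|B_k)$.

(iii) This follows from Theorem~\ref{upper}, Corollary~\ref{typeI} and the
classical variational principle.
\end{verif}

We next compute the entropy in the two families of examples where the
CNT-entropy is known to behave irregularly. For $X\subset\{1,2,\ldots\}$ let
$A(X)$ be the universal C$^*$-algebra generated by symmetries $s_n$, $n\in\Z$,
such that $s_i$ and $s_j$ anticommute if $|i-j|\in X$ and commute otherwise.
The binary shift is given by $\alpha(s_n)=s_{n+1}$. It preserves the trace
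$\tau$ which vanishes on nontrivial words. If $X\cup(-X)$ is not periodic, then
$h_\tau(\alpha)$ is $0$ for some $X$~\cite{NST} and $\frac12\log2$ for
others~\cite{GS}.

\begin{corollary}\label{binary}
If $X\cup(-X)$ is not periodic, then
$\h_\tau(\alpha)=\htop(\alpha)=\frac12\log2$.
\end{corollary}

\begin{verif}
The algebras $A_J=C^*(s_j\,|\,j\in J)$ form a filtration. By a theorem of
Powers and Price~\cite{PP}, $A_{[0,m)}$ is a full matrix algebra, of size
$2^{m/2}$, for infinitely many $m$. So $\htop(\alpha)\le\frac12\log2$ by
(\ref{mean}). As in~\cite{NST}, the symmetries $s_n\otimes s_n$ commute and
generate a classical Bernoulli shift of entropy $\log2$. By Theorem~\ref{add}
and Proposition~\ref{basic},
$2\h_\tau(\alpha)=\h_{\tau\otimes\tau}(\alpha\otimes\alpha)\ge\log2$.
\end{verif}

The rotation algebra $A_\theta$ is generated by unitaries $u_g$, $g\in\Z^2$,
with $u_gu_{g'}=e^{\pi i\theta\det(g,g')}u_{g+g'}$. Let $\tau$ be its canonical
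trace. A matrix $T\in SL_2(\Z)$ with spectral radius $\varrho>1$ defines an
automorphism by $\alpha_\theta(u_g)=u_{Tg}$. Its CNT-entropy is $\log\varrho$
for $\theta=0$, and $0$ for almost every $\theta$~\cite{NT}.

\begin{corollary}\label{tori}
For every irrational $\theta$ we have
$\h_\tau(\alpha_\theta)=\htop(\alpha_\theta)=\frac12\log\varrho$.
\end{corollary}

\begin{verif}
Let $p/q$ be a reduced fraction such that $\eta=\theta-p/q$ satisfies
$|\eta|<q^{-2}$. Let $w_g\in\Mat_q(\C)$ be the images of the generators of
$A_{p/q}$ in an irreducible representation. The normalized trace $\tr(w_g)$
vanishes unless $g\in q\Z^2$. With $m=\lceil q/2\rceil$ put
$$
f(g)=e^{-\pi|\eta||g|^2/2}\,(1-|g_1|/m)_+\,(1-|g_2|/m)_+.
$$
The first factor is the vacuum state on the generators $v_g$ of $A_\eta$, and
the others are positive definite functions. So $v_g\mapsto f(g)$ is a state on
$A_\eta$. Slicing the homomorphism $u_g\mapsto w_g\otimes v_g$ by this state
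gives a ucp map $\Phi\colon A_\theta\to\Mat_q(\C)$ with $\Phi(u_g)=f(g)w_g$.

Distinct points of the support of $f$ are incongruent modulo $q$. Hence $\Phi$
preserves the traces, its adjoint
$\Psi(x)=\sum_gf(g)\tr(w_g^*x)u_g$ is ucp, and $\Psi\Phi(u_g)=f(g)^2u_g$. Given
$\delta>0$, there is $\kappa>0$, independent of $q$, such that
$1-f(g)^2<\delta$ for $|g|\le\kappa q$.

To estimate $a_\phi$ it suffices to consider finite sets $\Omega$ of generators.
Choose $K$ such that $|T^jg|\le K\varrho^{|j|}$ for $u_g\in\Omega$ and $j\in\Z$.
Let $n$ be the largest integer with $K\varrho^n\le\kappa q$. Then $(\Phi,\Psi)$
is an $(\Omega,[-n,n],\delta)$-approximation for every invariant state $\phi$.
Since $q$ can be arbitrarily large and
$(2n+1)^{-1}\log q\to\frac12\log\varrho$, Theorem~\ref{upper} gives
$\htop(\alpha_\theta)\le\frac12\log\varrho$. The same holds for $-\theta$.

The unitaries $u_g\otimes u_g$ in $A_\theta\otimes A_{-\theta}$ generate the
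classical toral automorphism. So by Theorem~\ref{add} and
Proposition~\ref{basic},
$\h_\tau(\alpha_\theta)+\h_\tau(\alpha_{-\theta})\ge\log\varrho$. Both upper
bounds are therefore attained.
\end{verif}

Outside the injective case $\h$ can be much larger than $h$. Let $A$ be the
reduced C$^*$-algebra of the free group on generators $g_n$, $n\in\Z$, with the
free shift, whose CNT-entropy is zero~\cite[Section 8]{S}. Let $B_1$ be
generated by the right regular representation, and let $C$ describe independent
uniformly distributed $k$-th roots of unity $z_n$. Given $z$, let $g_n$ act on
the left multiplied by $z_n$, and take the vector state of the group identity.
Then $z$ is independent of $B_1$ and is determined by $AB_1$. Hence
$\h_\tau\ge\frac12\log k$ for every $k$.
\medskip

We now return to the CNT-entropy. A {\it lattice system} is a pair $(A,\alpha)$
with a filtration for which there is $r\ge0$ such that $A_J$ and $A_{J'}$
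commute whenever the distance between $J$ and $J'$ exceeds $r$. The use of
Lemma~\ref{fin}(iii) below is modelled on the proof that the Holevo capacity is
additive when one of the channels is noiseless~\cite{SW}.

\begin{theorem}\label{lattice}
Let $(A,\alpha)$ be a lattice system, $\beta$ an automorphism of a
C$^*$-algebra $B$, and $\omega$ an invariant state on $A\otimes B$ with
restrictions $\phi$ and $\psi$. Then
$$
h'_\omega(\alpha\otimes\beta)\le s(\phi)+h'_\psi(\beta).
$$
Suppose that $h_\phi(\alpha)=s(\phi)$, and that $B$ is nuclear or is an
injective von Neumann algebra with $\psi$ normal. Then
$$
h_{\phi\otimes\psi}(\alpha\otimes\beta)=h_\phi(\alpha)+h_\psi(\beta).
$$
\end{theorem}

\begin{verif}
The second assertion follows from the first, since $h\le h'$,
$h_\psi(\beta)=h'_\psi(\beta)$, and the CNT-entropy is
superadditive~\cite[Lemma 3.4]{SV}.

Let $\lambda$ be an invariant state on $A\otimes B\otimes C$ extending
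$\omega$, and fix $P\subset C$ and $\eps>0$. Take $L$, $\Omega$ and $\delta$
from Lemma~\ref{local}. Increasing $L$, we may assume that $\Omega$ is at
distance less than $\delta/2$ from $A_{[-L,L]}$. Fix $m>2L$ and a maximal
abelian subalgebra $Y$ of $A_{[0,m)}$, and put $p=m+r$. The algebras
$\alpha^{ip}(A_{[0,m)})$, $i\in\Z$, commute. For $k\in\N$ put
$$
D=\bigvee_{i=0}^{k-1}\alpha^{ip}(A_{[0,m)}),\qquad
Y_k=\bigvee_{i=0}^{k-1}\alpha^{ip}(Y),\qquad
F=\bigcup_{i=0}^{k-1}[ip+L,\,ip+m-L),
$$
and $J=[0,kp)$. The algebra $D$ is a quotient of $A_{[0,m)}^{\otimes k}$.
Hence $Y_k$ is maximal abelian in $D$, and $S(D)\le kS(\phi|_{A_{[0,m)}})$.

The inclusion of $D$ and a conditional expectation onto $D$ form an
$(\Omega,F,\delta)$-approximation. We apply Lemma~\ref{local},
Lemma~\ref{fin}(i), and then Lemma~\ref{fin}(iii) to the states conditioned on
the atoms of $P_J$. This gives
\begin{align*}
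k(m-2L)\bigl(I(P;A|B)-\eps\bigr)&\le S(D|B)-S(D|P_JB)\\
&\le kS(\phi|_{A_{[0,m)}})+H(Y_k|P_J)-H(Y_k|P_JB).
\end{align*}
Add $H(P_J)-H(P_J|B)$ to both sides. By the chain rule the right side becomes
\begin{equation}\label{block}
kS(\phi|_{A_{[0,m)}})+H(P_JY_k)-H(P_JY_k|B).
\end{equation}

The algebras $\alpha^{ip}(Y)$, $i\in\Z$, generate an $\alpha^p$-invariant
abelian subalgebra $C'$ of $A$. So $\lambda$ restricts to a stationary coupling
of $(B,\psi,\beta^p)$ with the abelian algebra $C'\otimes C$, and $P_JY_k$ is
the join of the first $k$ translates of $W=Y\otimes P_{[0,p)}$. Divided by $k$,
the last two terms of (\ref{block}) therefore converge to $I(W;B)$. By
(\ref{st}) this is at most $h'_\psi(\beta^p)=ph'_\psi(\beta)$. Thus
$$
pI(P;B)+(m-2L)\bigl(I(P;A|B)-\eps\bigr)
\le S(\phi|_{A_{[0,m)}})+ph'_\psi(\beta).
$$
Divide by $p$, let $m\to\infty$ along a sequence realizing $s(\phi)$, and then
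let $\eps\to0$. We obtain
$$
I(P;AB)=I(P;B)+I(P;A|B)\le s(\phi)+h'_\psi(\beta),
$$
and the theorem follows from (\ref{st}).
\end{verif}

The theorem applies to the Bernoulli shifts, product states and Gibbs states
mentioned after (\ref{mean}). The commutation hypothesis cannot be omitted from
its first assertion, since the binary shift of~\cite{NST} has
$s(\tau)=\frac12\log2$ and zero entropy, while its tensor square has entropy
$\log2$.

\end{document}
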